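\documentclass[10pt, oneside, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks, citecolor=black, linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Asymptotic Enhanceability\\ in High-Dimensional Testing Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\cite{kp2019} proved that, under marginal local asymptotic normality (LAN) and with a slowly diverging number of parameters, the power enhancement principle of \cite{fan2015} improves \emph{every} test of asymptotic size below one. An embedding condition removes the restriction on the growth rate. We give a short proof of both theorems under their original assumptions. It uses the law of large numbers and the definition of weak convergence, applied to two bounded functions of the likelihood ratios. The exponential family approximation, the second moment calculation and the appeal to Le Cam's third lemma in the original proof are not needed.
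\end{abstract}

\section{Introduction}

Tests of high-dimensional hypotheses are often built by combining simpler ones. The \emph{power enhancement principle} of \cite{fan2015} adds to a given test a second test of asymptotic size zero, chosen to detect alternatives that the first one misses. \cite{kp2019}, henceforth KP, showed that this process never terminates when the dimension diverges: each test of asymptotic size below one has a ``blind spot'' that a further enhancement removes. Their main results are Theorem~5.2, for slowly diverging dimension, and Theorem~5.4, for arbitrary growth rates.\footnote{Numbers of results in KP refer to the January 2019 version of arXiv:1709.04418.}

To prove such a result one has to answer two questions:
\begin{itemize}
\item Against which alternative does the given test have low power?
\item Which other test detects that alternative?
\end{itemize}
KP answer the first by bounding the second moment of a mixture likelihood ratio. LAN does not control this moment, which may even be infinite.\footnote{The location model with density $f(x) = x^2 e^{-x^2/2}/\sqrt{2\pi}$ is LAN with Fisher information $3$, but $\int f(x-\theta)^2/f(x)\,dx = \infty$ for all $\theta \neq 0$.} They therefore truncate the central sequence, approximate the model in total variation by an exponential family, and control the cumulant function of that family at all pairwise sums of the alternatives. For the second question they separately track the law of the central sequence under each alternative.

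In this note we answer both questions with null expectations of \emph{bounded} continuous functions of the likelihood ratios. Such expectations converge by the definition of weak convergence, so the model does not have to be approximated. We obtain KP's two theorems (cf.~Theorems~\ref{thm:slow} and~\ref{thm:any}), their sharper conclusion that power at the blind spot is asymptotically at most the size, and their extension to asymptotic embeddings. The complete argument is in Sections~\ref{sec:proofprop}--\ref{sec:proofany}, and it relies on no result of KP.

\subsection{The idea in a Gaussian location model}\label{sec:gauss}

Observe $\xi \sim N_d(\mu, I_d)$, test $\mu = 0$, and let $e_1, \dots, e_d$ be the unit vectors. The alternative $\mu = a e_i$ has likelihood ratio $\Lambda_i = \exp(a\xi_i - a^2/2)$. Under the null, the $\Lambda_i$ are i.i.d.~with mean one.

If $a$ is large, \emph{each} $\Lambda_i$ is close to zero with high null probability, so each alternative is easy to detect on its own. If we now keep $a$ fixed and take $d$ large, the \emph{average} of the $\Lambda_i$ is close to one. The average power of any test over the $d$ alternatives is then close to its size, so one of them is a blind spot.

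These two facts say that $\E \min(\Lambda_1, 1)$ and $\E(1 - d^{-1}\sum_i \Lambda_i)^+$ are small. Both integrands are bounded and continuous. Hence the facts hold, for large samples, in every model whose likelihood ratios converge in distribution to $(\Lambda_1, \dots, \Lambda_d)$.

\subsection{Related literature}

The closest work is KP, and we know of no other proof of their general theorems. We keep from them the choice of alternatives along orthogonal directions, the diagonal choice of the growth rate, and the transfer of tests between dimensions. What we replace is the proof of their Proposition~5.1, which carries the technical weight of their argument. A Gaussian version of the theorem, obtained by KP's Gaussian reasoning, appears in \citet[Theorem~2.1]{kp2023}. \cite{janssen2000} proved a related result on the local power of goodness-of-fit tests.

Our ingredients are classical. Averaging over one-coordinate alternatives is a standard device for lower bounds, cf.~\cite{ingster}. A law of large numbers for averages of lognormal likelihood ratios is used for this purpose by \citet[Section~6]{ds2001}. That optimal testing errors are integrals of bounded continuous functions of likelihood ratios is a basic fact of Le Cam's theory, cf.~\cite{strasser} and \cite{lecamyang}. One could also pass to the Gaussian model through the asymptotic representation theorem for tests \citep[Theorem~15.1]{vdv}, but the two elementary relations \eqref{eq:miss} and \eqref{eq:detect} below make this unnecessary. Our contribution is to observe that these relations suffice, once the signal strength is fixed first, the dimension second, and the sample size last.

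\section{Framework}

We use the setting of KP. For each sample size $n \in \N$ and dimension $d \in \N$ we are given an experiment
\[
\left(\Omega_{n,d}, \mathcal{A}_{n,d}, \{\P_{n,d,\theta} : \theta \in \Theta_d\}\right),
\]
where $\Theta_d \subseteq \R^d$ contains a neighborhood of $0$. The null hypothesis is $\theta = 0$. A test is a measurable map from $\Omega_{n,d}$ to $[0,1]$, and $\E_{n,d,\theta}$ denotes expectation under $\P_{n,d,\theta}$. We write $\Rightarrow$ for convergence in distribution.

If $P$ and $Q$ have densities $f$ and $g$ with respect to $P+Q$, the likelihood ratio of $Q$ with respect to $P$ is $L = g/f$, with $L = \infty$ where $f = 0$. Thus $L$ is finite $P$-almost surely, and every measurable $u \geq 0$ satisfies
\begin{equation}\label{eq:lr}
\int u \, dQ \geq \int uL \, dP, \quad \text{with equality if } u = 0 \text{ on } \{L = \infty\}.
\end{equation}
Let $L_{n,d}(\theta)$ be the likelihood ratio of $\P_{n,d,\theta}$ with respect to $\P_{n,d,0}$. The following is KP's Assumption~2, written out.

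\begin{assumption}[Marginal LAN]\label{as:lan}
There is a sequence $s_n > 0$ with the following properties for each fixed $d$, as $n \to \infty$. The sets $\{h \in \R^d : s_n^{-1}h \in \Theta_d\}$ increase to $\R^d$. There are a symmetric positive definite matrix $\mathsf{I}_d$ and random vectors $Z_{n,d}$ such that, under $\P_{n,d,0}$, we have $Z_{n,d} \Rightarrow N_d(0, \mathsf{I}_d)$ and
\[
\log L_{n,d}(s_n^{-1}h) = h'Z_{n,d} - h'\mathsf{I}_d h/2 + o_P(1) \quad \text{for every } h \in \R^d.
\]
\end{assumption}

\section{Asymptotic enhanceability}\label{sec:enh}

Let $d(n)$ be a non-decreasing sequence in $\N$, and let $\varphi_n$ be tests on $\Omega_{n,d(n)}$. Their asymptotic size is $\alpha = \limsup_n \E_{n,d(n),0}(\varphi_n)$.

\begin{definition}[KP]\label{def:enh}
The sequence $\varphi_n$ is \emph{asymptotically enhanceable} if there are $\theta_n \in \Theta_{d(n)}$ and tests $\nu_n$ on $\Omega_{n,d(n)}$ with
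\[
\E_{n,d(n),0}(\nu_n) \to 0, \qquad \E_{n,d(n),\theta_n}(\nu_n) \to 1, \qquad \liminf_{n \to \infty} \E_{n,d(n),\theta_n}(\varphi_n) < 1.
\]
\end{definition}

In that case $\min(\varphi_n + \nu_n, 1)$ keeps the asymptotic size of $\varphi_n$, loses no power, and gains consistency against $\theta_n$. We work with a finite-sample counterpart of this notion.

\begin{definition}\label{def:delta}
Let $\Delta(n,d)$ be the infimum of all $\eps > 0$ with the following property: for every test $\varphi$ on $\Omega_{n,d}$ there are $\theta \in \Theta_d$ and a test $\nu$ on $\Omega_{n,d}$ such that
\begin{equation}\label{eq:eps}
\E_{n,d,\theta}(\varphi) \leq \E_{n,d,0}(\varphi) + \eps \quad \text{and} \quad \E_{n,d,0}(\nu) + \E_{n,d,\theta}(1-\nu) \leq \eps.
\end{equation}
\end{definition}

Taking $\theta = 0$ shows that $\Delta(n,d) \leq 1$.

\begin{remark}\label{rem:suffices}
Suppose $\Delta(n,d(n)) \to 0$, and let $\varphi_n$ have asymptotic size $\alpha < 1$. Choose $\theta_n$ and $\nu_n$ as in \eqref{eq:eps} for $\varphi = \varphi_n$ and $\eps = \Delta(n,d(n)) + 1/n$. Both error probabilities of $\nu_n$ tend to zero, and
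\begin{equation}\label{eq:alpha}
\limsup_{n \to \infty} \E_{n,d(n),\theta_n}(\varphi_n) \leq \alpha.
\end{equation}
Hence $\varphi_n$ is asymptotically enhanceable.
\end{remark}

\section{Asymptotic enhanceability in high dimensions}

Both theorems rest on the next proposition, in which the limit in $n$ is taken for fixed $d$. Its proof is in Section~\ref{sec:proofprop}.

\begin{proposition}\label{prop:main}
Under Assumption~\ref{as:lan}, $b_d := \limsup_{n \to \infty} \Delta(n,d)$ tends to $0$ as $d \to \infty$.
\end{proposition}

\subsection{Slowly diverging $d(n)$}

A diagonal choice, carried out in Section~\ref{sec:proofslow}, gives KP's Theorem~5.2.

\begin{theorem}\label{thm:slow}
Under Assumption~\ref{as:lan} there is a non-decreasing unbounded sequence $p(n)$ in $\N$ with the following property. If $d(n) \leq p(n)$ is non-decreasing and unbounded, then each sequence of tests of asymptotic size $\alpha < 1$ is asymptotically enhanceable, and $\theta_n$ can be chosen to satisfy \eqref{eq:alpha}.
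\end{theorem}

\subsection{Arbitrary diverging $d(n)$}

KP's Example~2 shows that Assumption~\ref{as:lan} alone does not cover all growth rates. Their Assumption~3, which we restate, embeds each testing problem in those of higher dimension.

\begin{assumption}\label{as:embed}
For all $d_1 < d_2$ there is a map $F = F_{d_1,d_2} : \Theta_{d_1} \to \Theta_{d_2}$ with $F(0) = 0$ such that, for every $n$, the following two sets of functions on $\Theta_{d_1}$ coincide:
\[
\{\theta \mapsto \E_{n,d_2,F(\theta)}(\varphi) : \varphi \text{ a test on } \Omega_{n,d_2}\}, \qquad \{\theta \mapsto \E_{n,d_1,\theta}(\varphi') : \varphi' \text{ a test on } \Omega_{n,d_1}\}.
\]
\end{assumption}

This makes $\Delta(n,d)$ non-increasing in $d$, so KP's Theorem~5.4 follows from Proposition~\ref{prop:main} without a diagonal argument; see Section~\ref{sec:proofany}.

\begin{theorem}\label{thm:any}
Let Assumptions~\ref{as:lan} and~\ref{as:embed} hold, and let $d(n)$ be any non-decreasing unbounded sequence in $\N$. Then each sequence of tests of asymptotic size $\alpha < 1$ is asymptotically enhanceable, and $\theta_n$ can be chosen to satisfy \eqref{eq:alpha}.
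\end{theorem}

Section~\ref{sec:weaker} shows that an asymptotic version of Assumption~\ref{as:embed} is enough.

\section{Conclusion}

Removable blind spots exist because many likelihood ratios can each be near zero while their average is near one. Convergence in distribution preserves this property, and that is the only use we make of LAN. In particular, the proof also applies to some non-regular models (cf.~Remark~\ref{rem:nonlan}). Like KP's proof, it gives no explicit rate $p(n)$, since Assumption~\ref{as:lan} specifies no speed of convergence.

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:proofprop}

Fix $\eps > 0$. Let $\xi_1, \xi_2, \dots$ be i.i.d.~standard normal, and put $\Lambda_i = \exp(a\xi_i - a^2/2)$ and $\bar\Lambda_d = d^{-1}\sum_{i=1}^d \Lambda_i$. As $a \to \infty$, we have $\Lambda_1 \to 0$ pointwise. For fixed $a$, we have $\bar\Lambda_d \to \E\Lambda_1 = 1$ almost surely as $d \to \infty$. By bounded convergence we can therefore fix first $a$ and then $D$ such that
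\begin{equation}\label{eq:limit}
\E \min(\Lambda_1, 1) < \eps \quad \text{and} \quad \E(1 - \bar\Lambda_d)^+ < \eps \quad \text{for all } d \geq D.
\end{equation}

Fix $d \geq D$ and vectors $v_1, \dots, v_d$ with $v_i'\mathsf{I}_d v_j = \mathbf{1}\{i=j\}$, e.g., the columns of $\mathsf{I}_d^{-1/2}$. For large $n$ the points $\theta_i = s_n^{-1} a v_i$ lie in $\Theta_d$. Write $L_i = L_{n,d}(\theta_i)$ and $\bar L = d^{-1}\sum_{i=1}^d L_i$, and abbreviate $\E_{n,d,0}$ and $\E_{n,d,\theta_i}$ by $\E_0$ and $\E_i$. By Assumption~\ref{as:lan}, under the null, $\log L_i = a v_i'Z_{n,d} - a^2/2 + o_P(1)$, and so $(L_1, \dots, L_d) \Rightarrow (\Lambda_1, \dots, \Lambda_d)$ as $n \to \infty$. The integrands in \eqref{eq:limit} are bounded and continuous on $[0,\infty)^d$. Hence, for all large $n$,
\begin{equation}\label{eq:finite}
\max_{1 \leq i \leq d} \E_0 \min(L_i, 1) < \eps \quad \text{and} \quad \E_0(1 - \bar L)^+ < \eps.
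\end{equation}

Take such an $n$ and any test $\varphi$. By \eqref{eq:lr} and $0 \leq 1-\varphi \leq 1$,
\begin{equation}\label{eq:miss}
\frac{1}{d}\sum_{i=1}^d \E_i(1-\varphi) \geq \E_0\big((1-\varphi)\bar L\big) \geq \E_0(1-\varphi) - \E_0(1 - \bar L)^+.
\end{equation}
So some $i$ satisfies $\E_i(\varphi) \leq \E_0(\varphi) + \eps$. For this $i$ let $\nu = \mathbf{1}\{L_i > 1\}$. The equality case of \eqref{eq:lr} gives
\begin{equation}\label{eq:detect}
\E_0(\nu) + \E_i(1-\nu) = \E_0\big(\nu + (1-\nu)L_i\big) = \E_0 \min(L_i, 1),
\end{equation}
which is less than $\eps$. Thus \eqref{eq:eps} holds, and $b_d \leq \eps$ for all $d \geq D$. \qed

\subsection{Proof of Theorem~\ref{thm:slow}}\label{sec:proofslow}

Choose integers $1 = N(1) < N(2) < \dots$ such that $\Delta(n,d) \leq b_d + 1/d$ for $n \geq N(d)$; the choice $N(1) = 1$ is allowed because $\Delta \leq 1$. The sequence $p(n) = \max\{d : N(d) \leq n\}$ is non-decreasing and unbounded. If $d(n) \leq p(n)$ and $d(n) \to \infty$, then $n \geq N(d(n))$, so $\Delta(n,d(n)) \leq b_{d(n)} + 1/d(n) \to 0$ by Proposition~\ref{prop:main}. Now apply Remark~\ref{rem:suffices}. \qed

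\subsection{Proof of Theorem~\ref{thm:any}}\label{sec:proofany}

Let $d_1 < d_2$ and $\eps > \Delta(n,d_1)$. Given a test $\varphi$ on $\Omega_{n,d_2}$, take its counterpart $\varphi'$ on $\Omega_{n,d_1}$ from Assumption~\ref{as:embed}. Choose $\theta$ and $\nu'$ satisfying \eqref{eq:eps} for $\varphi'$, and take the counterpart $\nu$ of $\nu'$ on $\Omega_{n,d_2}$. Since $F(0) = 0$, the four expectations in \eqref{eq:eps} are the same for $(\varphi, F(\theta), \nu)$ as for $(\varphi', \theta, \nu')$. Hence $\Delta(n,d_2) \leq \Delta(n,d_1)$.

It follows that $\limsup_n \Delta(n,d(n)) \leq b_k$ for every $k \in \N$. Let $k \to \infty$, and apply Proposition~\ref{prop:main} and Remark~\ref{rem:suffices}. \qed

\subsection{A weaker version of Assumption~\ref{as:embed}}\label{sec:weaker}

KP's Theorem~7.3 replaces Assumption~\ref{as:embed} by the following condition, their Assumption~4. There are maps $F_{d_1,d_2} : \Theta_{d_1} \to \Theta_{d_2}$, for $d_1 < d_2$, that send $0$ to $0$ and have this property. Let $r(n) < d(n)$ be non-decreasing unbounded sequences in $\N$, and put $F_n = F_{r(n),d(n)}$. Then each sequence of tests $\varphi_n$ on $\Omega_{n,d(n)}$ has a counterpart $\varphi_n'$ on $\Omega_{n,r(n)}$, and conversely, such that
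\[
\sup_{\theta \in \Theta_{r(n)}} \left| \E_{n,d(n),F_n(\theta)}(\varphi_n) - \E_{n,r(n),\theta}(\varphi_n') \right| \to 0.
\]

The conclusion of Theorem~\ref{thm:any} still holds, by KP's transfer argument. Changing finitely many terms, assume $d(n) \geq 2$, and put $r(n) = \min(p(n), d(n)-1)$. If $\varphi_n$ has asymptotic size $\alpha < 1$, so does its counterpart $\varphi_n'$. Theorem~\ref{thm:slow} supplies $\theta_n$ and $\nu_n'$ for $\varphi_n'$. Let $\nu_n$ be the counterpart of $\nu_n'$. Passing from $(\varphi_n', \theta_n, \nu_n')$ to $(\varphi_n, F_n(\theta_n), \nu_n)$ changes each expectation in Definition~\ref{def:enh} and \eqref{eq:alpha} by $o(1)$. \qed

\subsection{Two by-products}

The proofs above do not use the following remarks.

\begin{remark}[KP's explicit alternatives]
KP's Proposition~5.1 concerns the particular signal strength $a_d = \max(\sqrt{\log(d)/2}, 1)$, with the $v_i$ being normalized orthogonal eigenvectors of $\mathsf{I}_d$. It states that, for slowly diverging $d(n)$, the average power of any test over these alternatives differs from its size by $o(1)$, and that each sequence of them can be detected with vanishing errors. This also follows from our argument. For $a = a_d$ both expectations in \eqref{eq:limit} vanish as $d \to \infty$, the second because $\operatorname{Var}(\bar\Lambda_d) \leq e^{a_d^2}/d \to 0$. Choose $N(1) < N(2) < \dots$ such that, for $n \geq N(d)$, all $\theta_i$ lie in $\Theta_d$ and the expectations in \eqref{eq:finite} are within $1/d$ of their limits. Define $p(n)$ as in Section~\ref{sec:proofslow} for $n \geq N(1)$, and as $1$ otherwise. The first claim is then \eqref{eq:miss}, applied to $\varphi$ and to $1-\varphi$, and the second is \eqref{eq:detect}.
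\end{remark}

\begin{remark}[Beyond LAN]\label{rem:nonlan}
The proof of Proposition~\ref{prop:main} only needs the limiting likelihood ratios to be i.i.d.~with mean one and with $\E\min(\Lambda_1,1)$ arbitrarily small. For example, observe $n$ independent uniform points in $\prod_{i=1}^d [0, 1+\theta^{(i)}]$, where $\theta \in (-1,\infty)^d$. This model is not LAN. Under the null, the likelihood ratios of the alternatives $-(a/n)e_i$ are independent, and each equals $(1-a/n)^{-n}$ with probability $(1-a/n)^n$ and $0$ otherwise. Their limits have mean one and $\E\min(\Lambda_1,1) = e^{-a}$. Assumption~\ref{as:embed} holds with $F(\theta) = (\theta', 0)'$, because the additional coordinates of the data can be integrated out or ignored. Hence the conclusion of Theorem~\ref{thm:any} holds in this model too.
\end{remark}

\end{document}
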